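\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\renewcommand{\baselinestretch}{1.2}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newenvironment{Proof}{\noindent{\em Proof:}}{\hfill $\square$\par\vspace{3mm}}

\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cS}{{\cal S}}
\newcommand{\Ai}{{\cal A}_\infty}
\newcommand{\AF}{{\cal A}_F}

\title{\bf Noncommutative Vector Fields are\\ Closable and Conservative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let a Lie group $G$ act strongly continuously on a C*--algebra $\cA$.
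It is shown that every *--derivation from the smooth elements into $\cA$
is well--behaved, and hence conservative and closable. No condition is
imposed on the group, the algebra, the action or the order of the
derivation. The same holds for derivations defined only on the $G$--finite
elements, for an arbitrary compact group $G$. This settles the closability
problem for noncommutative vector fields on these two domains, and it
reduces the corresponding generator problem to a range condition. The proof
compares an upper and a lower bound for the negative part of the Taylor
polynomials of the formal flow.
\end{abstract}

\section{Introduction and Framework}

Equations of motion in quantum theory define a derivation on some dense
algebra of observables. Before one can integrate such a derivation, one has
to know that it is closable and that the solutions of the equations
conserve the norm. Neither property follows from the Leibniz rule. There
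are non--closable derivations on UHF algebras \cite{BR75}, and $d/dx$ on
the unit interval is closed but points out of the state space at an end
point. On a compact manifold without boundary these pathologies are absent,
since all derivations of the smooth functions are vector fields.

The noncommutative counterpart of the smooth functions is the algebra of
smooth elements for a Lie group action. Its derivations, the
noncommutative vector fields, were studied intensively in the 1980s; the
standard account is Bratteli's monograph \cite{Br}. The basic questions are
whether they are automatically continuous, whether they are closable and
conservative, and whether they generate flows if they preserve their domain.

Continuity was established early on \cite{Lo,BEJ}. The second question has,
to the best of our knowledge, been answered only under additional
hypotheses. These cover derivations defined on the whole domain of the
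generator of a flow \cite{Ba}, derivations commuting with the action
\cite{Da,GJP}, and abelian algebras \cite{BDGR}. They also cover various
actions of compact or abelian groups, typically ones for which the
derivation can be split into an invariant and an approximately inner part
\cite{BEJ,Ki84,BaKi,BGJ,BrKi}. We answer this question in general, in the
following setting.

\vspace*{2mm}\noindent
\textbf{(I)} \ $G$ is a Lie group of finite dimension $d$, with identity
$e$ and left Haar measure $dg$, and $\alpha$ is a strongly continuous action
of $G$ by *--automorphisms of a C*--algebra $\cA$.

\vspace*{2mm}
The elements $a$ for which $g\mapsto\alpha_g(a)$ is smooth form a dense
*--subalgebra $\Ai$. We fix a basis $X_1,\dots,X_d$ of the Lie algebra and
put $\partial_j a\doteq\frac{d}{dt}\alpha_{\exp tX_j}(a)|_{t=0}$. For a word
$I=(i_1,\dots,i_n)$ of length $|I|=n$ we write
$\partial^I\doteq\partial_{i_1}\cdots\partial_{i_n}$. The norms
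\[
\|a\|_n\doteq\max_{|I|\le n}\|\partial^I a\|
\]
make $\Ai$ a Fr\'echet algebra. It is stable under the smooth functional
calculus of selfadjoint elements, and the orbits $g\mapsto\alpha_g(a)$ are
smooth also as maps into $\Ai$. Moreover,
$\|\alpha_g(a)\|_n\le C\|a\|_n$ for $g$ in any given compact set. For
$u\in C_c(G)$ we put $\alpha_u\doteq\int u(g)\,\alpha_g\,dg$.

\vspace*{2mm}\noindent
\textbf{(II)} \ $\delta:\Ai\to\cA$ is a *--derivation, that is, a linear map
with $\delta(ab)=\delta(a)b+a\delta(b)$ and $\delta(a^*)=\delta(a)^*$.

\vspace*{2mm}
If $\cA$ has no unit, we adjoin one and put $\alpha_g(1)=1$, $\delta(1)=0$.
So $\cA$ will be unital throughout.

\vspace*{2mm}\noindent
\textbf{Definition:} \ Let $\cD\subset\cA$ be a dense unital *--subalgebra.
A *--derivation $\delta:\cD\to\cA$ is {\it well--behaved} if for all positive
$a\in\cD$ and all states $\omega$ on $\cA$
\begin{equation}\label{wb}
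\omega(a)=0\quad\Longrightarrow\quad\omega(\delta(a))=0\,.
\end{equation}
It is {\it conservative} if
\begin{equation}\label{cons}
\|a+\lambda\,\delta(a)\|\ge\|a\|\,,\qquad a\in\cD,\ \lambda\in\RR\,.
\end{equation}

\noindent
\textbf{Remarks:} \ Relation (\ref{wb}) says that the derivative vanishes at
a minimum. It is immediate if $\cD$ contains the square roots of its positive
elements \cite{Ki76}, but $\Ai$ does not in general. Nor can one rely on
$\delta$ being of first order. For example, let $\cA$ be the $c_0$--sum of
copies of the $2\times2$ matrices, let $P$ be a projection of rank one, and
let $\alpha_t=\bigoplus_n{\rm Ad}\,e^{itnP}$. For any $k\in\NN$ the derivation
$\bigoplus_n in^k[P,\,\cdot\,]$ is defined on $\Ai$, and it is not bounded
relative to $\|\cdot\|_{k-1}$.

\vspace*{2mm}
We will prove that conditions (I) and (II) alone imply that $\delta$ is
well--behaved, conservative and closable. The argument needs no information
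about the structure of $\delta$. After averaging $\delta$ over $G$, one can
form the Taylor polynomials $a_t$ of the formal flow $e^{t\delta}(a)$. For
positive $a$, their negative parts have expectation values which vanish to
high order at $t=0$ in every state that has been smeared out along $G$. If
(\ref{wb}) failed, these expectation values would be bounded from below by a
fixed power of $t$, because $G$ has finite dimension.

Sect.~2 contains the averaging procedure, and Sect.~3 the two bounds and the
main theorem. In Sect.~4 we treat derivations defined on the $G$--finite
elements for a compact group, and we obtain a generation result for them.
The last section describes what remains open.

\section{Regularization}

In this section conditions (I) and (II) are in force. The first lemma is
known \cite{Lo,BEJ}. We include a proof, which follows the method of
Ringrose \cite{Ri}, to keep the exposition self--contained.

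\begin{Lemma}\label{cont}
There are $k\in\NN$ and $C>0$ such that $\|\delta(a)\|\le C\|a\|_k$ for all
$a\in\Ai$.
\end{Lemma}
\begin{Proof}
Let $\cS$ be the set of all norm limits $\lim\delta(a_n)$, where $a_n\to0$ in
$\Ai$. By the closed graph theorem it suffices to show that $\cS=\{0\}$. The
space $\cS$ is closed and stable under left and right multiplication by
$\Ai$, so it is a closed ideal of $\cA$. Let
$\cJ\doteq\{x\in\cA:x\cS=0\}$, and let $q$ be the quotient map onto
$\cB\doteq\cA/\cJ$. It is injective on $\cS$.

We claim that $q(h)$ has finite spectrum for every selfadjoint $h\in\Ai$.
Otherwise there are real functions $\chi_n\in C_c^\infty(\RR)$, $n\ge1$, with
disjoint supports, none of which vanishes identically on this spectrum. The
elements $x_n\doteq\chi_n(h)\in\Ai$ satisfy $x_nx_m=0$ for $n\ne m$, and
$x_n^2\cS\neq\{0\}$. So the map $a\mapsto\delta(x_n^2a)$ is discontinuous on
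$\Ai$, and there is some $a_n\in\Ai$ with
\[
\|x_na_n\|_n\le2^{-n},\qquad
\|\delta(x_n^2a_n)\|\ge n\|x_n\|+\|\delta(x_n)\|\,.
\]
Then $c\doteq\sum_n x_na_n\in\Ai$, $\|c\|\le1$ and $x_nc=x_n^2a_n$. Hence
\[
\|x_n\|\,\|\delta(c)\|\ge\|\delta(x_nc)\|-\|\delta(x_n)\|\ge n\|x_n\|
\]
for all $n$, which is impossible. This proves the claim.

Next, $\cB$ is finite dimensional. Indeed, let $p\in q(\Ai)$ be a projection
with $\dim p\cB p=\infty$. Then $p\,q(\Ai)\,p$ contains a selfadjoint element
which is not a multiple of $p$, and by the claim its spectral projections lie
in $q(\Ai)$. Thus $p$ is a sum of two non--zero projections in $q(\Ai)$, at
least one of which again has an infinite dimensional corner. If $\cB$ were
infinite dimensional, iteration from $p=1$ would give an infinite sequence of
mutually orthogonal non--zero projections $q(h_n)$ with $h_n=h_n^*\in\Ai$.
For distinct $\varepsilon_n>0$ with $\varepsilon_n\|h_n\|_n\le2^{-n}$, the
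element $h=\sum_n\varepsilon_nh_n$ would contradict the claim.

So $\cS$ is finite dimensional, and $\cS=z\cA$ for a central projection $z$.
Distinct central projections have distance one, hence $\alpha_g(z)=z$ for $g$
near $e$, and $z\in\Ai$. From $\delta(z)=2z\delta(z)$ one gets $\delta(z)=0$.
If now $a_n\to0$ in $\Ai$ and $\delta(a_n)\to b$, then
$b=zb=\lim\delta(za_n)=0$, since $\delta$ is continuous on the finite
dimensional space $z\Ai$.
\end{Proof}

Averaging over the group is a familiar device in the abelian case,
cf.\ \cite{BEJ,Br}. For real $f\in C_c^\infty(G)$ we define
\begin{equation}\label{df}
\delta_f(a)\doteq\int f(g)\,\alpha_g\big(\delta(\alpha_{g^{-1}}(a))\big)\,dg\,,
\qquad a\in\Ai\,.
\end{equation}
By the preceding lemma the integrand is norm continuous, and $\delta_f$ is a
*--derivation with $\|\delta_f(a)\|\le C_f\|a\|_k$. What matters below is that
$k$ does not depend on $f$.

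We say that a linear map $T:\Ai\to\Ai$ is {\it tame of order $m$} if each of
the maps
\[
T_I\doteq[\partial_{i_1},[\dots,[\partial_{i_n},T]\dots]]\,,
\]
including $T_\emptyset=T$, satisfies a bound $\|T_I(a)\|\le C_I\|a\|_m$.

\begin{Lemma}\label{tame}
The derivation $\delta_f$ maps $\Ai$ into itself, and $\delta_f^{\,n}$ is tame
of order $nk$ for all $n\in\NN$.
\end{Lemma}
\begin{Proof}
Put $(L_hf)(g)\doteq f(h^{-1}g)$ and
$Y_jf\doteq\frac{d}{dt}L_{\exp tX_j}f|_{t=0}$. Left invariance of the Haar
measure gives
\begin{equation}\label{cov}
\alpha_h(\delta_f(a))=\delta_{L_hf}(\alpha_h(a))\,,\qquad h\in G\,.
\end{equation}
For functions supported in a fixed compact set, the bilinear map
$(f,a)\mapsto\delta_f(a)$ is bounded by a multiple of $\|f\|_\infty\|a\|_k$.
So the right hand side of (\ref{cov}) is smooth in $h$. Hence
$\delta_f(a)\in\Ai$, and differentiation yields
$[\partial_j,\delta_f]=\delta_{Y_jf}$. All iterated commutators are therefore
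again of the form (\ref{df}), and $\delta_f$ is tame of order $k$.

Now let $S$ and $T$ be tame of orders $l$ and $m$. As $\partial^IT$ is a sum
of terms $T_J\partial^K$ with $|K|\le|I|$, one has
\[
\|ST(a)\|\le C\|T(a)\|_l\le C'\|a\|_{l+m}\,.
\]
Each $(ST)_I$ is a sum of products $S_JT_K$, to which the same estimate
applies. So $ST$ is tame of order $l+m$, and the statement follows by
induction.
\end{Proof}

A tame map becomes bounded when it is preceded by a smoothing operator
$\alpha_u$. The next lemma shows that this also happens when it is followed
by one.

\begin{Lemma}\label{transp}
Let $T$ be tame and let $u\in C_c^\infty(G)$. There is a constant $C$ such
that
\[
\|\alpha_u(T(a))\|\le C\|a\|\,,\qquad a\in\Ai\,.
\]
\end{Lemma}
\begin{Proof}
Let $m$ be the order of $T$. In local coordinates $x$ centered at $e$, the
Dirac measure is a multiple of a partial derivative of the $C^m$--function
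$\prod_i\max(x_i,0)^{m+1}$. Using cutoff functions, one can therefore write it
as $Qw$, where $w\in C_c^m(G)$ and $Q$ is a differential operator with smooth,
compactly supported coefficients. The vector fields $Y_j$ form a frame, so
$Q=\sum_IY^I\circ c_I$ is a finite sum with $c_I\in C_c^\infty(G)$. Thus the
Dirac measure equals $\sum_IY^Iw_I$, where $w_I\doteq c_Iw\in C_c^m(G)$.

We apply this identity to the smooth function $g\mapsto\alpha_g(a)$. The
transpose of $Y_j$ with respect to $dg$ is $-Y_j$, and it maps this function
to $g\mapsto\partial_j\alpha_g(a)$. This gives
\begin{equation}\label{par}
a=\sum_I\partial^I\alpha_{w_I}(a)\,,\qquad a\in\Ai\,.
\end{equation}
Here $\alpha_{w_I}(a)\in\Ai$. Since $\partial^J\alpha_{w_I}=\alpha_{Y^Jw_I}$
for $|J|\le m$, we also have $\|\alpha_{w_I}(a)\|_m\le C\|a\|$.

Commuting the derivatives to the left, one writes $T\partial^I$ as a finite
sum of terms $\pm\,\partial^JT_K$. Furthermore, $\alpha_u\alpha_h=\alpha_{u^h}$
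with $u^h(g)=\Delta(h)^{-1}u(gh^{-1})$, where $\Delta$ is the modular function.
Differentiation in $h$ shows that $\alpha_u\partial^J=\alpha_{u_J}$ on $\Ai$
for some $u_J\in C_c^\infty(G)$. So, by (\ref{par}), $\alpha_u(T(a))$ is a
finite sum of terms
\[
\pm\,\alpha_{u_J}\big(T_K(\alpha_{w_I}(a))\big)\,,
\]
and each of them is bounded by a multiple of $\|a\|$.
\end{Proof}

\section{Positivity}

We now consider a *--derivation which maps its domain into itself, so that
the Taylor polynomials of its formal flow are defined. The first lemma
provides the upper bound and involves no group. It rests on moving the
derivation onto the functional. This is the integration by parts through
which one proves smoothness of distributions in Malliavin's calculus
\cite{Ma}; a related mechanism underlies the multiple commutator method of
Jensen, Mourre and Perry \cite{JMP}.

\begin{Lemma}\label{upper}
Let $\cD\subset\cA$ be a dense unital *--subalgebra and let
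$\delta:\cD\to\cD$ be a *--derivation. Let $\mu\in\cA^*$ be such that every
$\mu\circ\delta^n$ extends to a bounded functional $\mu_n$ on $\cA$. For
positive $a\in\cD$ and $N\in\NN$ put
\begin{equation}\label{taylor}
a_t\doteq\sum_{j=0}^N\frac{t^j}{j!}\,\delta^j(a)\,,\qquad 0\le t\le1\,.
\end{equation}
If $\varphi\in C_c^3(\RR)$ vanishes on $[0,\infty)$, then there is a constant
$C$ such that
\[
|\mu(\varphi(a_t))|\le C\,t^{N+1},\qquad 0\le t\le 1\,.
\]
\end{Lemma}
\begin{Proof}
The elements $a_t\in\cD$ are selfadjoint and satisfy
\[
\frac{d}{dt}a_t=\delta(a_t)-r_t\,,\qquad
r_t\doteq\frac{t^N}{N!}\,\delta^{N+1}(a)\,.
\]
For an entire function $p$ let
$p'(b;r)\doteq\frac{d}{d\varepsilon}p(b+\varepsilon r)|_{\varepsilon=0}$. If
$p$ is a polynomial, the Leibniz rule gives $\delta(p(b))=p'(b;\delta(b))$ for
$b\in\cD$. Hence
\[
\frac{d}{dt}p(a_t)=\delta(p(a_t))-p'(a_t;r_t)\,.
\]
Applying $\mu_n$ and integrating, we obtain
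\begin{equation}\label{ibp}
\mu_n(p(a_t))-\mu_n(p(a))-\int_0^t\mu_{n+1}(p(a_\tau))\,d\tau
=-\int_0^t\mu_n\big(p'(a_\tau;r_\tau)\big)\,d\tau\,.
\end{equation}
Only bounded functionals occur in this identity. By summing the exponential
series it therefore extends to $p(x)=e^{isx}$, $s\in\RR$. For this function
and selfadjoint $b$ one has
\[
p'(b;r)=is\int_0^1e^{i\theta sb}\,r\,e^{i(1-\theta)sb}\,d\theta\,,\qquad
\|p'(b;r)\|\le|s|\,\|r\|\,.
\]
So the right hand side of (\ref{ibp}) is bounded by $C_n|s|\,t^{N+1}$, with
$C_n$ independent of $s$ and $t$.

Write $\varphi(x)=\int\hat\varphi(s)e^{isx}\,ds$. Since $\varphi\in C_c^3(\RR)$,
the function $(1+|s|)\hat\varphi(s)$ is integrable. We integrate (\ref{ibp})
against $\hat\varphi$ and use that $\varphi(a)=0$, because $a$ is positive.
For $F_n(t)\doteq\mu_n(\varphi(a_t))$ this gives
\[
\Big|F_n(t)-\int_0^tF_{n+1}(\tau)\,d\tau\Big|\le C_n'\,t^{N+1}.
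\]
The function $F_{N+1}$ is bounded by $\|\mu_{N+1}\|\,\|\varphi\|_\infty$.
Descending induction yields $|F_n(t)|\le C_n''\,t^{N+1-n}$ for
$n=N,\dots,0$, and the case $n=0$ is the assertion.
\end{Proof}

The group enters through the lower bound, whose exponent is independent
of $N$.

\begin{Proposition}\label{crit}
Assume (I). Let $\cD\subset\Ai$ be a unital *--subalgebra which is dense in
$\cA$, and let $\delta:\cD\to\cD$ be a *--derivation. Suppose that there is a
function $u\in C_c(G)$ with $u\ge0$ and $u(e)>0$ such that
$\alpha_u\circ\delta^n$ is bounded in the norm of $\cA$ for every $n\in\NN$.
Then $\delta$ is well--behaved.
\end{Proposition}
\begin{Proof}
Let $a\in\cD$ be positive and let $\omega$ be a state with $\omega(a)=0$.
Suppose that $\omega(\delta(a))\ne0$. Passing to $-\delta$ if necessary, we
may assume that $\omega(\delta(a))=-2c$ with $c>0$. Put
$\omega_g\doteq\omega\circ\alpha_g$ and
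\[
\mu\doteq\omega\circ\alpha_u=\int u(g)\,\omega_g\,dg\,.
\]
Define $a_t$ by (\ref{taylor}) with $N=d+4$, and let $R$ be a bound for all
$\|a_t\|$. Choose a non--negative $\varphi\in C_c^3(\RR)$ which equals $x^4$ on
$[-R,0]$ and vanishes on $[0,\infty)$. The preceding lemma applies to $\mu$
and gives
\begin{equation}\label{up}
\mu(\varphi(a_t))\le C\,t^{d+5}.
\end{equation}

Now let $U_t\doteq\{\exp(\sum_jx_jX_j):|x|\le t\}$. The function
$g\mapsto\omega_g(a)$ is smooth and has its minimum $0$ at $e$, so it is
$O(t^2)$ on $U_t$. On the same set, $\omega_g(\delta(a))=-2c+O(t)$. Hence, for
small $t>0$,
\[
\omega_g(a_t)=-2ct+O(t^2)\le-ct\,,\qquad g\in U_t\,.
\]
As $\varphi$ is convex on $[-R,R]$, Jensen's inequality for the spectral
measure of $a_t$ in the state $\omega_g$ implies
\[
\omega_g(\varphi(a_t))\ge\varphi(\omega_g(a_t))\ge c^4t^4,\qquad g\in U_t\,.
\]
For all other $g$ the left hand side is non--negative. Since
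$\int_{U_t}u(g)\,dg\ge c'\,t^d$ for some $c'>0$ and small $t$, we arrive at
\[
\mu(\varphi(a_t))\ge c'c^4\,t^{d+4}.
\]
This is incompatible with (\ref{up}) as $t\to0$.
\end{Proof}

Property (\ref{wb}) is linear in $\delta$ and survives pointwise limits. So the
regularization can be removed, and we obtain the main result.

\begin{Theorem}\label{main}
Let $\alpha$ be a strongly continuous action of a finite dimensional Lie group
on a C*--algebra $\cA$. Every *--derivation $\delta:\Ai\to\cA$ is
\begin{itemize}
\item[(i)] well--behaved,
\item[(ii)] conservative,
\item[(iii)] closable in the norm of $\cA$.
\end{itemize}
\end{Theorem}
\begin{Proof}
(i) By Lemmas \ref{tame} and \ref{transp}, each $\delta_f$ satisfies the
hypotheses of Proposition \ref{crit} with $\cD=\Ai$. Let $a\in\Ai$ be positive
and let $\omega$ be a state with $\omega(a)=0$. Then the continuous function
\begin{equation}\label{fun}
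g\longmapsto\omega\big(\alpha_g(\delta(\alpha_{g^{-1}}(a)))\big)
\end{equation}
has integral zero against every real $f\in C_c^\infty(G)$. So it vanishes
identically, and its value at $e$ is $\omega(\delta(a))$.

The remaining implications are standard and hold on any dense unital domain.
\\[1mm]
(ii) Given $a$, choose a state with $\omega(a^*a)=\|a\|^2$. Part (i), applied
to $\|a\|^21-a^*a$, gives ${\rm Re}\,\omega(a^*\delta(a))=0$. Hence, for real
$\lambda$,
\[
\|a\|^2={\rm Re}\,\omega\big(a^*(a+\lambda\delta(a))\big)
\le\|a\|\,\|a+\lambda\delta(a)\|\,.
\]
(iii) Let $a_n\to0$ and $\delta(a_n)\to b$ in norm, and let $c$ be in the
domain. Applying (\ref{cons}) to $a_n+\lambda c$, letting $n\to\infty$ and
dividing by $\lambda>0$, one gets $\|c\|\le\|c+b+\lambda\delta(c)\|$. Letting
$\lambda\to0$ and then $c\to-b$ shows that $b=0$.
\end{Proof}

We call $\delta$ a {\it pregenerator} if its closure generates a strongly
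continuous one--parameter group of *--automorphisms. A densely defined, closed
and conservative *--derivation is such a generator if and only if
$1\pm\delta$ are surjective, and also if and only if it has a dense set of
analytic elements \cite[Theorems 3.1.16 and 3.2.50]{BR}. Since conservativity
passes to the closure and forces the ranges of $1\pm\overline\delta$ to be
closed, we have the following consequence.

\begin{Corollary}\label{gen}
Under conditions (I) and (II) the following are equivalent.
\begin{itemize}
\item[(i)] $\delta$ is a pregenerator.
\item[(ii)] The spaces $(1+\delta)(\Ai)$ and $(1-\delta)(\Ai)$ are dense in
$\cA$.
\item[(iii)] The closure of $\delta$ has a dense set of analytic elements.
\end{itemize}
\end{Corollary}

\section{Compact groups}

In this section $G$ is any compact group, not necessarily a Lie group, acting
strongly continuously on $\cA$. For a finite set $S$ of classes of irreducible
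representations, let $\cA(S)$ be the corresponding spectral subspace. It is
the range of a bounded projection $P_S=\alpha_u$, where $u$ is a
representative function, that is, a linear combination of matrix coefficients.
The union of these subspaces is the dense *--algebra $\AF$ of $G$--finite
elements. The norms of a derivation on the spaces $\cA(S)$ can grow
arbitrarily fast. So even for Lie groups a derivation on $\AF$ need not extend
to $\Ai$, and Theorem \ref{main} does not apply. Its place is taken by
Proposition \ref{crit}, together with the following known consequence of
Ringrose's theorem, cf.\ \cite{Br}.

\begin{Lemma}\label{ring}
Every derivation $\delta:\AF\to\cA$ is bounded on each space $\cA(S)$.
\end{Lemma}
\begin{Proof}
Let $U$ be a unitary matrix representation of size $n$, and let $V=1\oplus U$.
The matrices $x\in M_{n+1}(\cA)$ with $\alpha_g(x)=V_g^*xV_g$ for all $g$,
where $\alpha_g$ acts entrywise, form a C*--algebra $\cC$. Their entries lie
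in $\AF$, so $\delta$ defines a derivation $\cC\to M_{n+1}(\cA)$. It is
bounded, as is every derivation from a C*--algebra into a Banach bimodule
\cite{Ri}. For $a\in\cA$ and fixed $i$ put
$x_j\doteq\int U_{ij}(g^{-1})\,\alpha_g(a)\,dg$. The matrix with first row
$(0,x_1,\dots,x_n)$ and zeros elsewhere belongs to $\cC$. Hence
$\delta\circ\alpha_u$ is bounded for all representative functions $u$, and in
particular $\delta\circ P_S$ is bounded.
\end{Proof}

\begin{Theorem}\label{compact}
Let a compact group act strongly continuously on a C*--algebra $\cA$. Every
*--derivation $\delta:\AF\to\cA$ is well--behaved, conservative and closable.
\end{Theorem}
\begin{Proof}
As before, it suffices to prove (\ref{wb}). Assume first that $G$ is a Lie
group, so that $\AF\subset\Ai$. Define $\delta_f$ on $\AF$ by (\ref{df}),
where $f$ is now a real representative function. By the preceding lemma it is
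bounded on each $\cA(S)$. By (\ref{cov}) its conjugates
$\alpha_h\delta_f\alpha_h^{-1}$ span a finite dimensional representation
$W_1$ of $G$. The evaluation map $W_1\otimes\AF\to\cA$ is equivariant. Hence
$\delta_f$ maps $\cA(S)$ into $\cA(S')$, where $S'$ consists of the
constituents of $W_1\otimes\gamma$, $\gamma\in S$. Thus
$\delta_f(\AF)\subset\AF$, and all powers $\delta_f^{\,n}$ are bounded on each
$\cA(S)$.

The conjugates of $\delta_f^{\,n}$ likewise span a finite dimensional
representation $W_n$. Let $E\doteq\int\alpha_g\,dg$ be the projection onto the
fixed points. The map $E\circ\delta_f^{\,n}$ vanishes on $\cA(\{\gamma\})$
unless $W_n\otimes\gamma$ contains the trivial representation. This happens
only for $\gamma$ in a finite set $S_n$, so
\[
E\circ\delta_f^{\,n}=E\circ\delta_f^{\,n}\circ P_{S_n}
\quad\mbox{on } \AF\,,
\]
and this map is bounded. By Proposition \ref{crit} with $u=1$, the derivation
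$\delta_f$ is well--behaved. So for positive $a\in\AF$ and a state with
$\omega(a)=0$, the continuous function (\ref{fun}) is orthogonal to all
representative functions. It vanishes by the Peter--Weyl theorem, and
$\omega(\delta(a))=0$.

For general $G$, let $K$ be the kernel of a finite dimensional unitary
representation. Then $G/K$ is a Lie group acting on the fixed point algebra
$\cA^K$, and its finite elements are $\AF\cap\cA^K$. Let
$E_K:\cA\to\cA^K$ be the conditional expectation given by averaging over $K$.
The map $E_K\circ\delta$ is a *--derivation from $\AF\cap\cA^K$ into $\cA^K$,
so it is well--behaved. The subgroups $K$ are directed downwards and are
eventually contained in every neighbourhood of $e$. A given positive
$a\in\AF$ lies in $\cA^K$ for all sufficiently small $K$. If $\omega(a)=0$, it
follows that $\omega(\delta(a))=\lim_K\omega(E_K(\delta(a)))=0$.
\end{Proof}

With conservativity at hand, a majorant estimate of Cauchy's type is enough
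to integrate derivations when $\AF$ satisfies a finiteness condition. The
condition holds, for instance, if $\AF$ is generated by the fixed point
algebra and finitely many further elements.

\begin{Proposition}
Suppose that $\AF$ is generated as an algebra by $\cA(S)$ for some finite set
$S$. Then every *--derivation $\delta:\AF\to\AF$ is a pregenerator.
\end{Proposition}
\begin{Proof}
We may assume that $1\in\cA(S)$. Let $B_n$ be the closed absolutely convex
hull of the products of $n$ elements from the unit ball $B_1$ of $\cA(S)$.
These sets increase with $n$ and satisfy $B_nB_m\subset B_{n+m}$. Each of them
lies in the unit ball of a single spectral subspace, on which $\delta$ is
continuous.

The closed absolutely convex sets $\{x\in\cA(S):\delta(x)\in mB_m\}$,
$m\in\NN$, cover $\cA(S)$. By Baire's theorem there are $m$ and $C$ such that
$\delta(B_1)\subset CB_m$. The Leibniz rule and continuity then give
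$\delta(B_n)\subset Cn\,B_{n+m}$. For $x\in B_n$ it follows that
\[
\|\delta^j(x)\|\le C^j\prod_{i=0}^{j-1}(n+im)\le\big(C(n+m)\big)^j\,j!\,.
\]
So all elements of $\AF$ are analytic for $\delta$. By Theorem \ref{compact}
and the criterion quoted before Corollary \ref{gen}, the closure of $\delta$
is a generator.
\end{Proof}

\section{Concluding remarks}

Noncommutative vector fields have turned out to share with their classical
counterparts the property of vanishing at extremal points. The group was used
in two places only. It provides functionals on which the regularized
derivation can be integrated by parts, and its small balls have volume bounded
from below by a power of the radius.

Under conditions (I) and (II) one cannot go beyond conservativity and conclude
that $\delta$ is a pregenerator, cf.\ \cite{BDGR}. Consider
$\delta=|\sin x|^{1/2}\,d/dx$ on the circle. The equation
$\dot x=|\sin x|^{1/2}$, $x(0)=0$, has a constant and a non--constant solution.
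Both satisfy
\[
\int_0^\infty e^{-t}\,\big((1-\delta)(a)\big)(x(t))\,dt=a(0)
\]
for all smooth $a$, so the range of $1-\delta$ is annihilated by a non--zero
measure.

It is expected that $\delta$ is a pregenerator if it maps $\Ai$ into itself
\cite{Br}. We have not proved this. By Corollary \ref{gen}, what is left of
that problem is precisely the density of $(1\pm\delta)(\Ai)$. Our argument
also leaves open the analogous question for dissipations, where the Leibniz
rule is replaced by an inequality, since the proof of Lemma~\ref{upper} uses
the exact chain rule.

\end{document}
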